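\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Conf}{Conf}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Xcl}{\mathscr{X}^{\mathrm{cl}}}

\begin{document}

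\title[The global map from stability conditions to cluster varieties]{The global map from stability conditions\\ to cluster varieties of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the quiver with potential of a triangulated surface, Allegretti defined a continuous map from a dense subset of the space of stability conditions to the cluster variety. We extend it to the entire space and show that the extension is a surjective local homeomorphism. We prove his conjecture that this map solves the full Riemann-Hilbert problem of Donaldson-Thomas theory for surfaces with boundary, and we find the exact growth of the solution, which is logarithmic. We also construct holomorphic versions of the map and determine when the construction works on the entire space.
\end{abstract}

\maketitle

\section{Introduction}

A quiver with potential gives rise to a space of stability conditions and to a cluster Poisson variety of the same dimension. The work of Gaiotto, Moore, and Neitzke~\cite{GMN} and of Bridgeland~\cite{Bri} suggests that the two are linked by a transcendental map which solves a family of Riemann-Hilbert problems. For quivers coming from surfaces, Allegretti~\cite{All21} obtained such a map from the monodromy of projective structures.

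His results have three limitations. The map is defined only on a dense subset, the growth condition in the Riemann-Hilbert problem is verified only for closed surfaces, and the map is not holomorphic. In this paper we remove the first two limitations. For the third, we determine exactly how far the construction can be pushed.

\subsection{Stability conditions and the cluster variety}

Throughout, $(\bS,\bM)$ is a marked bordered surface of genus $g$ with set of punctures $\bP\subset\bM$. We assume it is amenable in the sense of \cite[\S2.1]{All21}, which excludes the closed surfaces with one puncture and finitely many other surfaces. Let $(Q,W)$ be the quiver with potential of an ideal triangulation. We write $\Sigma=\Sigma(Q,W)$ for the distinguished component of the space of stability conditions modulo spherical twists, $\Xcl=\Xcl(Q)$ for the cluster Poisson variety, and $\mathcal{G}$ for the cluster modular group.

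The vertices of the heart exchange graph are indexed by tagged triangulations $\tau$. Let $\gamma_1,\dots,\gamma_n$ be the classes of the simple objects of the heart indexed by $\tau$. This heart determines an open cell $\cC_\tau\subset\Sigma$, on which $\Im Z(\gamma_j)>0$ for all $j$. It also determines a torus $\bT_\tau\subset\Xcl$, with a character $X_\gamma$ for each class $\gamma$. If $t=e^{i\pi z}$ and $|\Re z|<\frac12$, we write $\sigma/t$ for the stability condition $z\cdot\sigma$, whose central charge is $Z_\sigma/t$.

Theorem~1.1 of \cite{All21} provides a $\mathcal{G}$-equivariant continuous map $\widehat F:\Sigma^*\to\Xcl$ on a dense open set $\Sigma^*\subset\Sigma$, with $\widehat F(\sigma/t)\in\bT_\tau$ when $\sigma$ lies in the cell of $\tau$ and $t$ is small. Our first result is the following.

\begin{theorem}\label{thm:A}
The map $\widehat F$ has a unique continuous extension
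\[
\widehat F:\Sigma\longrightarrow\Xcl .
\]
This extension is a $\mathcal{G}$-equivariant surjective local homeomorphism, holomorphic on each orbit of~$\C$. For every $\tau$ it has the following properties.
\begin{enumerate}
\item Every point of $\bT_\tau$ has infinitely many preimages in $\cC_\tau$.
\item For each compact set $K\subset\cC_\tau$ there is $\varepsilon>0$ such that, for $\sigma\in K$, $\Re t>0$, and $|t|<\varepsilon$, the point $\widehat F(\sigma/t)$ lies in $\bT_\tau$, and
\[
X_\gamma\big(\widehat F(\sigma/t)\big)=e^{-Z_\sigma(\gamma)/t}\,(1+O(t))
\]
uniformly in $\sigma$, for each class $\gamma$.
\end{enumerate}
\end{theorem}

The points missing from $\Sigma^*$ correspond to apparent singularities. There the local monodromy is trivial, so an eigenvalue no longer selects a framing. We will see that the framing still has a limit for one of the two signs at the puncture. This suffices, because changes of sign act on the nonseparated scheme $\Xcl$ by automorphisms, although they act only birationally on framed local systems.

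The closest earlier work is that of Ghosh and Gupta~\cite{GG}, which builds on \cite{AB,GM}; see also~\cite{Ser}. They define a framed monodromy for all meromorphic projective structures, including those with apparent singularities. They show that it is a local biholomorphism to the space of framed representations and identify its image. In particular, it was known that $\widehat F$ is a local homeomorphism on $\Sigma^*$. The new points in Theorem~\ref{thm:A} are the extension with values in the cluster variety, the fact that a single cell already covers its torus, and the estimate on the whole cell. The cell can contain differentials with simple poles or closed horizontal trajectories, which \cite{All19} does not treat.

\subsection{The Riemann-Hilbert problem}

Let $\sigma\in\Sigma$ be generic, let $\bT$ be its twisted torus, and let $\xi\in\bT$ be the distinguished point \cite[\S7]{All21}. For a ray $r\subset\C^*$, let $\mathbb{H}_r$ be the open half plane centered on $r$. Bridgeland's problem~\cite{Bri} asks for meromorphic maps $\mathcal{X}_r:\mathbb{H}_r\to\bT$, one for each non-active ray, with three properties.
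\begin{enumerate}
\item[(RH1)] If $r_-,r_+$ bound an acute sector $\Delta$ in clockwise order, then for small $t\in\mathbb{H}_{r_-}\cap\mathbb{H}_{r_+}$ both maps are holomorphic and $\mathcal{X}_{r_-}(t)=\mathbf{S}(\Delta)(\mathcal{X}_{r_+}(t))$. Here $\mathbf{S}(\Delta)$ is the BPS automorphism.
\item[(RH2)] For each class $\gamma$, one has $e^{Z(\gamma)/t}\mathcal{X}_{r,\gamma}(t)\to\xi(\gamma)$ as $t\to0$ in $\mathbb{H}_r$.
\item[(RH3)] For each $\gamma$ there is $k>0$ with $|t|^{-k}<|\mathcal{X}_{r,\gamma}(t)|<|t|^k$ for large $t\in\mathbb{H}_r$.
\end{enumerate}
Allegretti used $\widehat F$ to construct a canonical solution of (RH1) and (RH2). He proved (RH3) when $\bS$ is closed and conjectured that it always holds \cite[\S1.4]{All21}. We prove this conjecture in a sharp form.

\begin{theorem}\label{thm:B}
For every amenable surface and every generic $\sigma\in\Sigma$, the canonical solution solves the full Riemann-Hilbert problem. More precisely, for each $r$ and $\gamma$ there are $C\in\C^*$ and $b\in\Z$ such that
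\[
\mathcal{X}_{r,\gamma}(t)=C\,(\log t)^{b}\,(1+o(1))\qquad\text{as $t\to\infty$ in $\mathbb{H}_r$.}
\]
\end{theorem}

Proposition~\ref{prop:sharp} computes $b$ from the triangulation. The exponents all vanish exactly when $\bS$ is closed or is a disk with at most one puncture. For surfaces with boundary, Riemann-Hilbert problems of this type have been solved in particular families, notably for the cubic oscillator~\cite{BM} and for spectral curves of hypergeometric type~\cite{IK}.

\subsection{Holomorphic maps}

The map $\widehat F$ is defined by adding a quadratic differential to the uniformizing projective structure, which does not vary holomorphically with the Riemann surface. Allegretti asked whether there is an equivariant holomorphic map instead \cite[\S6.3]{All21}. Following \cite[\S1.7.3]{AB}, we may replace the uniformizing structures by any \emph{reference family}, that is, an equivariant choice of projective structure for each pointed Riemann surface (Definition~\ref{def:ref}).

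\begin{theorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item Every point of $\Sigma$ lies outside some nowhere dense closed analytic subset $A\subset\Sigma$, invariant under $\mathcal{G}$ and $\C$, for which there is a $\mathcal{G}$-equivariant surjective local biholomorphism
\[
\Sigma\setminus A\longrightarrow\Xcl
\]
defined by a holomorphic reference family. On its domain, this map has properties (1) and (2) of Theorem~\ref{thm:A} and solves the full Riemann-Hilbert problem for every generic $\sigma$.
\item A holomorphic reference family exists over the whole Teichm\"uller space if and only if $g\le1$, or $g=2$ and $\bP=\emptyset$. In these cases one can take $A=\emptyset$.
\end{enumerate}
\end{theorem}

For the remaining surfaces, we do not know whether some other construction gives a holomorphic map on all of $\Sigma$ with these properties. In particular, part (2) does not exclude reference structures that depend on the differential itself.

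\section{Differentials and framed local systems}

In this section we fix notation and state the results that we take from the literature.

\subsection{Stability conditions as differentials}

By \cite{BS} and \cite[\S10.2]{All21}, the manifold $\Sigma$ is the moduli space of signed, marked quadratic differentials. A point consists of a marked compact Riemann surface $S$ and a meromorphic differential $\phi=\varphi(z)dz^2$ with simple zeros, together with a number $\theta_p$ for each puncture. The set $D\subset S$ of poles has $d$ elements, of two kinds.
\begin{itemize}
\item A boundary component with $k_p$ marked points gives a pole $p$ of order $k_p+2$. The marked points are its asymptotic horizontal directions. We call such a pole \emph{irregular}.
\item A puncture gives a pole $p$ of order one or two, with $\varphi=\theta_p^2/(4z^2)+O(1/z)$. The signed residue is $2\pi i\theta_p$. Here we set $k_p=0$.
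\end{itemize}
The zeros and simple poles are the finite critical points. Their number is
\begin{equation}\label{eq:count}
4g-4+\sum_{p\in D}(k_p+2)>0 .
\end{equation}
The group $\mathcal{G}$ is $\MCG(\bS,\bM)\ltimes\{\pm1\}^{\bP}$, and the second factor changes the signs of the $\theta_p$. The point $\sigma/t$ has differential $t^{-2}\phi$ and exponents $\theta_p/t$.

A tagged triangulation is represented by an ideal triangulation $T$ and a signing $\epsilon\in\{\pm1\}^\bP$, where the signs at punctures of valency one are disregarded. An \emph{edge} of $T$ is an arc or a boundary segment. We use the following facts from \cite{BS}, reviewed in \cite[\S\S3, 9, 10]{All21}.
\begin{enumerate}
\item[(S1)] The open cells are disjoint, and $\mathcal{G}$ permutes them as it permutes tagged triangulations. The functions $Z(\gamma_j)$ identify $\cC_\tau$ with a product of $n$ upper half planes.
\item[(S2)] Suppose $\phi$ is saddle-free and has a pole of order at least two. Then its separating trajectories cut $S$ into horizontal strips and half planes, and $\Re\theta_p\ne0$ at each double pole. All but countably many rotations of any differential are saddle-free.
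\item[(S3)] Complete saddle-free differentials are dense in $\Sigma$; complete means without simple poles. The generic trajectories of such a differential are the edges of its WKB triangulation $T$. The differential lies in the cell of $(T,\epsilon)$, where $\epsilon(p)$ is the sign of $\Re\theta_p$.
\end{enumerate}

\subsection{Reference families}

In a local coordinate, a projective structure on $S\setminus D$ is given by an equation $y''=R(z)y$. We call it \emph{admissible} if, at each $p\in D$,
\[
R(z)=a_pz^{-2}+O(z^{-1}),
\]
where $a_p=-\frac14$ at punctures and $a_p\in\{0,-\frac14\}$ at irregular poles.

Let $\mathscr{T}$ be the Teichm\"uller space of the pairs $(S,D)$. If $2g-2+d>0$, the admissible structures with given $a_p$ form a holomorphic affine bundle over $\mathscr{T}$, modelled on the spaces $H^0(S,\omega_S^{2}(D))$. Otherwise $\mathscr{T}$ is a point, and an admissible structure is $R=0$ on $\C$ or $R=a/z^2$ on $\C^*$. It is then invariant under all automorphisms of $(S,D)$.

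\begin{definition}\label{def:ref}
A \emph{reference family} $\cR$ over an $\MCG(\bS,\bM)$-invariant open set $U\subset\mathscr{T}$ is a continuous equivariant choice of an admissible structure for each point of $U$. We write $\Sigma_U$ for the preimage of $U$ in $\Sigma$.
\end{definition}

The uniformizing structures of the surfaces $S\setminus D$ form a reference family over all of $\mathscr{T}$. This is the family used in \cite[\S6.2]{All21}. Until Section~\ref{sec:holo} we fix an arbitrary reference family.

\subsection{Framing solutions}

To $\sigma\in\Sigma_U$ we attach the equation
\begin{equation}\label{eq:ode}
y''=(\varphi(z)+R(z))\,y .
\end{equation}
Fix a spin structure on $S\setminus D$. The solutions $y\,dz^{-1/2}$ on the universal cover of $S\setminus D$ form a two-dimensional space $E$. Deck transformations act on $E$ and preserve the Wronskian, which we denote by $\wedge$. Let $\mathcal{F}$ be the set of lifts of marked points to the ideal boundary of the universal cover. For $c\in\mathcal{F}$ we define a solution $y_c$ up to scale.

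If $c$ lies over a puncture $p$ and $\theta_p\notin\Z_{<0}$, we take the Frobenius solution
\begin{equation}\label{eq:frob}
y_c=z^{(1+\theta_p)/2}\,(1+b_1z+b_2z^2+\cdots).
\end{equation}
The recursion for $b_j$ divides by $j(j+\theta_p)$, so this solution exists and depends holomorphically on parameters. It is an eigenvector of the local monodromy, with eigenvalue $\pm e^{\pi i\theta_p}$. For $\theta_p\notin\Z$ it spans the eigenline used in \cite{All21}.

If $c$ lies over a boundary marked point, we take the subdominant solution in the Stokes sector centered on the corresponding horizontal direction. We need the classical asymptotic theory at an irregular singularity; see \cite[Ch.~6]{Olv}, \cite[Ch.~2]{Sib}, and \cite{AB}. Suppose the equation depends holomorphically on parameters, with fixed pole order, and let $c,c'$ be consecutive. Then $y_c$ and $y_{c'}$ can be chosen holomorphic in the parameters, with
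\begin{equation}\label{eq:stokes}
y_c=\varphi^{-1/4}e^{-w}(1+o(1)),\qquad y_{c'}=\varphi^{-1/4}e^{w}(1+o(1)).
\end{equation}
Here $w$ is a termwise primitive of a branch of $\sqrt\varphi$. The estimates hold as $z\to0$ in any closed sector inside the interior of the union of the two closed Stokes sectors, locally uniformly in the parameters. In particular $y_c\wedge y_{c'}\neq0$.

The lines $\psi(c)=\C y_c$ define an equivariant map $\psi:\mathcal{F}\to\bP(E)$, and hence a framed local system. We call an edge \emph{good} if $\psi$ takes different values at the two ends of a lift of it, and \emph{bad} otherwise. Boundary segments are always good.

\subsection{Cluster charts}

Let $j$ be an arc of $T$. Label the vertices of the quadrilateral around a lift of $j$ counterclockwise, so that the lift joins vertices $1$ and $3$, and set
\begin{equation}\label{eq:cross}
Y_j=\frac{(y_1\wedge y_2)(y_3\wedge y_4)}{(y_2\wedge y_3)(y_1\wedge y_4)} .
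\end{equation}
If $j$ is the inner edge of a self-folded triangle with encircling edge $k$, put $X_j=Y_jY_k$. Otherwise put $X_j=Y_j$. These are the Fock-Goncharov coordinates~\cite{FG}, and $X_j$ is the character of $\gamma_j$. For $\tau=(T,\epsilon)$, the coordinates of $\epsilon\cdot\sigma$ with respect to $T$ define a map
\[
X_\tau:\Sigma_\tau\longrightarrow\bT_\tau .
\]
Its domain $\Sigma_\tau\subset\Sigma_U$ is the open set where no $\theta_p$ is an integer and all edges of $T$ are good for~$\epsilon\cdot\sigma$.

On generic framed local systems, the coordinates for two tagged triangulations are related by the birational transition map $\mu:\bT_\tau\dashrightarrow\bT_{\tau'}$ of the cluster variety \cite[\S\S4.5, 10.3]{All21}. By definition, $\bT_\tau$ and $\bT_{\tau'}$ are glued along the largest Zariski open sets between which $\mu$ is an isomorphism \cite[\S9.6]{All21}. The mutation formula shows that $\mu$ preserves the volume form $\bigwedge_j d\log X_j$ up to sign. For the uniformizing family, the map $\widehat F$ of \cite{All21} agrees with $X_\tau$ on $\Sigma_\tau$.

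We will use the next result only to identify certain constants.

\begin{theorem}[{\cite[Theorem~1.5]{All19}, \cite[\S8.2]{All21}}]\label{thm:voros}
Take the uniformizing family, and let $\sigma\in\cC_\tau$ be complete and saddle-free. Then the coordinates of $\sigma/t$ with respect to $\tau$ satisfy $e^{Z_\sigma(\gamma_j)/t}X_j\to1$ as $t\to0$ with $\Re t>0$.
\end{theorem}

\section{Extending the monodromy map}

In this section we construct a map to the cluster variety on all of $\Sigma_U$. The first three statements are variants of results in \cite{AB,GG}. We give short proofs that apply at apparent singularities, including points where \eqref{eq:ode} has no pole at all.

\subsection{Existence of a chart}

\begin{lemma}\label{lem:three}
If $\Re\theta_p\ge0$ for all punctures $p$, then $\psi$ takes at least three values.
\end{lemma}

\begin{proof}
Suppose first that $\psi$ has the single value $\C y$. Then $\bS$ is closed, since boundary segments are good. The multivalued $1$-form $y^{-2}dz$ has no zeros on $S\setminus D$, and its branches differ by constant factors. Near $p$ it is $z^{-1-\theta_p}dz$ times a unit. Choose a nonzero meromorphic $1$-form $\omega$ on $S$ and apply the residue theorem to $d\log(y^{-2}dz/\omega)$. We obtain
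\[
2g-2=-2N-\sum_{p}(1+\theta_p),
\]
where $N$ is the number of zeros of $y$ on $S\setminus D$. Taking real parts contradicts \eqref{eq:count}.

Suppose next that $\psi$ has exactly two values $\C u_1$ and $\C u_2$. The monodromy permutes them, so
\[
\eta=\big(d\log(u_2/u_1)\big)^2=\frac{(u_1\wedge u_2)^2}{u_1^2u_2^2}\,dz^2
\]
is a single-valued meromorphic quadratic differential on $S\setminus D$ without zeros. At an irregular pole, two consecutive subdominant solutions are multiples of $u_1$ and $u_2$ in some order. By \eqref{eq:stokes}, $\eta$ has a pole of order $k_p+2$ there.

At a puncture we may assume that $u_1$ is the solution \eqref{eq:frob}. Then $f=u_2/u_1$ has derivative $z^{-1-\theta_p}$ times a unit. The local monodromy fixes $\C u_1$, hence also $\C u_2$, so it multiplies $f$ by a constant. Comparing with $f'$ shows that $z^{\theta_p}f$ is a Laurent series $\sum f_jz^j$. Differentiating gives $(j-\theta_p)f_j=0$ for $j<0$, and $\theta_pf_0\neq0$. Thus $f$ is $z^{-\theta_p}$ times a unit, and $\eta$ has a double pole.

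It follows that $4g-4\le-\sum_p(k_p+2)$, which again contradicts \eqref{eq:count}.
\end{proof}

The next argument is essentially that of Allegretti and Bridgeland \cite[\S9]{AB}.

\begin{lemma}\label{lem:good}
If $\psi$ takes at least three values, then some ideal triangulation has only good edges.
\end{lemma}

\begin{proof}
Choose $T$ with the fewest bad edges, and color the vertices of its lift by $\psi$. If a bad arc can be flipped, then the other diagonal of its quadrilateral is bad too, by minimality.

Suppose some lifted triangle has just one color. Its sides are bad, so they are arcs. Across each side lies either a translate of the same triangle, if the side is self-folded, or a triangle to which the previous observation applies. In both cases the neighbor has just one color. Hence $\psi$ is constant, a contradiction.

In particular no self-folded edge is bad. Each bad edge is therefore the diagonal of a quadrilateral colored $a,b,a,b$ with $a\ne b$, formed from two distinct triangles of $T$. It follows that adjacent two-colored triangles have the same pair of colors. As $\psi$ takes at least three values, there is a three-colored triangle.

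If there is a bad edge, then some three-colored triangle borders such a quadrilateral along a good edge. Its third vertex has a color $c\notin\{a,b\}$. The three triangles involved project to distinct triangles of $T$ and form a pentagon. Two flips replace the diagonals of this pentagon by those issuing from the vertex colored $c$. Both new diagonals are good, contradicting minimality.
\end{proof}

\subsection{Local invertibility}

We use the infinitesimal method familiar from Hejhal's theorem; compare~\cite{Hub}.

\begin{proposition}\label{prop:etale}
Suppose the admissible structures are chosen holomorphically near a point $\sigma$. Suppose also that $\theta_p\notin\Z_{<0}$ for all punctures and that all edges of $T$ are good at $\sigma$. Then the cross ratios $Y_j$ are local holomorphic coordinates on $\Sigma$ at $\sigma$.
\end{proposition}

\begin{proof}
The $Y_j$ are $n=\dim\Sigma$ holomorphic functions near $\sigma$. Take a holomorphic curve $\sigma(s)$ with $\sigma(0)=\sigma$, and let a dot denote $\partial_s$ at $s=0$. Assuming $\dot Y_j=0$ for all $j$, we must prove $\dot\sigma=0$.

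Let $f$ be a developing map, that is, a ratio of two independent solutions. Normalize it so that $\psi$ is independent of $s$ at the vertices of one lifted triangle. The cross ratios then determine the remaining values of $\psi$ one at a time, so $\dot\psi(c)=0$ for all $c$. A M\"obius transformation is determined by three values, so the monodromy also has zero derivative. The multiplier of the local monodromy at the framing of a puncture is $e^{\pm2\pi i\theta_p}$, whence $\dot\theta_p=0$.

In local coordinates $(z,s)$ on the family of Riemann surfaces, consider the vector field
\[
v=\partial_s-\lambda\,\partial_z,\qquad \lambda=\dot f/f',
\]
along the central fiber minus $D$. It is the lift of $\partial_s$ that annihilates $f$, so it does not depend on the coordinates. It is unchanged when $f$ is composed with M\"obius transformations $m(s)$ such that $\dot m=0$. Therefore it is holomorphic and single-valued. We claim that $\lambda=O(z)$ in coordinates where a pole is at $z=0$ for all $s$.

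At a puncture, use such an $m(s)$ to move $\psi(c)$ to $\infty$. Then $f'$ is a multiple of $y_c^{-2}$, so $f'=z^{-1-\theta_p}h(z,s)$ with $h$ a unit. Write $\lambda h=\sum\lambda_jz^j$ at $s=0$. Differentiating $\dot f=\lambda f'$ in $z$ gives
\[
z^{-1-\theta_p}\,\dot h=\sum_j(j-1-\theta_p)\,\lambda_j\,z^{j-2-\theta_p}.
\]
Since $\theta_p\notin\Z_{<0}$, we get $\lambda_j=0$ for $j\le0$, as claimed.

At an irregular pole of order $k+2$, move two consecutive values $\psi(c),\psi(c')$ to $0,\infty$. Then $f$ is a multiple of $y_c/y_{c'}$. By \eqref{eq:stokes} we have $\log f=O(|z|^{-k/2})$ uniformly for small $s$, and Cauchy's estimate gives $\dot f/f=O(|z|^{-k/2})$. On the other hand $f/f'$ is a multiple of $y_cy_{c'}$, which is $O(|z|^{1+k/2})$. So $\lambda=O(z)$ in sectors that cover all directions.

Thus $v$ extends over the compact central fiber and is tangent to the sections of poles. It trivializes the family of pairs $(S,D)$ to first order, and in this trivialization $f$, hence $\varphi+R$, has zero derivative. So does $R$: either the tangent vector to $\mathscr{T}$ vanishes and the trivialization is unique, or $\mathscr{T}$ is a point and $R$ is invariant under automorphisms. Hence $\dot\varphi=0$. Together with $\dot\theta_p=0$, this gives $\dot\sigma=0$.
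\end{proof}

\subsection{The global map}

\begin{theorem}\label{thm:glue}
There is a unique continuous map $F_\cR:\Sigma_U\to\Xcl$ that agrees with $X_\tau$ on $\Sigma_\tau$ for every $\tau$; uniqueness also holds on any open subset. It is a $\mathcal{G}$-equivariant local homeomorphism, holomorphic on $\C$-orbits, and a local biholomorphism if $\cR$ is holomorphic.

Each $\Sigma_\tau$ is dense in $\Sigma_U$. One has $F_\cR(\sigma)\in\bT_\tau$ if and only if $X_\tau$ has a limit in $\bT_\tau$ at $\sigma$, and this limit is then $F_\cR(\sigma)$.
\end{theorem}

\begin{proof}
Given $\sigma_0\in\Sigma_U$, choose $\epsilon$ with $\Re(\epsilon(p)\theta_p)\ge0$ for all $p$. Lemmas~\ref{lem:three} and~\ref{lem:good} give a triangulation $T$ whose edges are good for $\epsilon\cdot\sigma_0$. Put $\tau_0=(T,\epsilon)$. Then \eqref{eq:cross} extends $X_{\tau_0}$ to a continuous map $\Phi:N\to\bT_{\tau_0}$ on a neighborhood $N$ of $\sigma_0$.

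Choose a local holomorphic family $\cR'$ of admissible structures that equals $\cR$ at the point of $\mathscr{T}$ under $\sigma_0$. The difference $\cR-\cR'$ has at most simple poles. So the map $\phi\mapsto\phi+(\cR-\cR')$, with the $\theta_p$ unchanged, is a local homeomorphism of $\Sigma$ fixing $\sigma_0$. The map $\Phi$ is its composition with the coordinate map for $\cR'$. By Proposition~\ref{prop:etale}, after shrinking $N$, the map $\Phi$ is a homeomorphism onto an open set. It is biholomorphic if $\cR$ is holomorphic. It is holomorphic on $\C$-orbits in any case, because $(S,D)$ is constant along them.

Let $\tau$ be arbitrary, with transition map $\mu:\bT_{\tau_0}\dashrightarrow\bT_\tau$. Since $\Phi$ is open, $X_\tau$ is defined and equal to $\mu\circ\Phi$ on a dense open subset of $N$. Suppose $X_\tau$ has a limit $x\in\bT_\tau$ at some $\sigma\in N$. The components of $\mu$ and their reciprocals are then rational functions bounded near $\Phi(\sigma)$. So $\mu$ is regular at $\Phi(\sigma)$, with value $x$. It preserves the volume form up to sign, so it is \'etale there. Being birational, it is an isomorphism between Zariski neighborhoods, by Zariski's main theorem. Hence $x=\Phi(\sigma)$ as points of $\Xcl$. Conversely, if $\Phi(\sigma)\in\bT_\tau$, then $\mu$ is regular at $\Phi(\sigma)$ and $X_\tau$ has a limit at $\sigma$.

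This description of $\Phi(\sigma)\in\Xcl$ does not involve $\sigma_0$ or $\tau_0$. The maps $\Phi$ therefore glue to a map $F_\cR$, which agrees with $X_\tau$ on $\Sigma_\tau$. It is equivariant because the collection of maps $X_\tau$ is. Finally, let $G$ be another continuous map agreeing with the $X_\tau$. If $G(\sigma)\in\bT_\tau$, then $G(\sigma)$ is the limit of $X_\tau$ at $\sigma$, so it equals $F_\cR(\sigma)$.
\end{proof}

\section{Asymptotic behavior at zero}

In this section we estimate $F_\cR(\sigma/t)$ for small $t$, uniformly in $\sigma$. We follow the WKB computation of \cite[\S7]{GMN}, with errors controlled by the Liouville-Green method \cite[Ch.~6]{Olv}. By equivariance we may assume, here and in the next section, that $\tau=(T,\epsilon)$ with $\epsilon\equiv1$.

\subsection{Self-folded triangles}

Call an edge of $T$ \emph{ordinary} if it is not the inner edge of a self-folded triangle. The endpoints of ordinary edges are exactly the marked points other than the punctures of valency one. Normalize $y_c$ for one lift of each marked point, and obtain the others from it by fixed deck transformations.

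\begin{lemma}\label{lem:ordinary}
Suppose that $\theta_p\notin\Z_{<0}$ for all punctures of valency at least two, and that all ordinary edges are good at $\sigma$. Then $F_\cR(\sigma)\in\bT_\tau$. Each coordinate $X_j$ of this point is
\[
\pm\exp\Big(\pi i\sum_p m_p\theta_p\Big)
\]
times a Laurent monomial of degree zero in the Wronskians $y_c\wedge y_{c'}$ of lifts of ordinary edges. The sign, the integers $m_p$, and the monomial depend only on the topological choices.
\end{lemma}

\begin{proof}
First work on $\Sigma_\tau$. Suppose a vertex $e$ of the quadrilateral in \eqref{eq:cross} lies over a puncture of valency one. Its two neighbors are $c$ and $\delta c$ for a deck transformation $\delta$ fixing $e$, and $y_e$ enters only through the ratio $(y_e\wedge y_{\delta c})/(y_e\wedge y_c)$. Now $\delta y_e$ and $\delta y_c$ are multiples of $y_e$ and $y_{\delta c}$, and the factors are powers of local monodromy eigenvalues. Since $\delta$ preserves Wronskians, the ratio has the displayed form. This proves the formula on $\Sigma_\tau$. By hypothesis the formula is continuous and nonzero at $\sigma$, so Theorem~\ref{thm:glue} applies.
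\end{proof}

\subsection{Trajectories}

In a flat coordinate $w$, with $\phi=dw^2$, the equation attached to $\sigma/t$ reads
\begin{equation}\label{eq:flat}
u''=(t^{-2}+V)\,u,\qquad V=\frac{R+\frac12\{w,z\}}{\varphi},
\end{equation}
where $\{w,z\}$ is the Schwarzian derivative. We attach to marked points certain open sets, called \emph{traps}, that are preserved by the horizontal flow $w\mapsto w+s$ for $s\ge0$.

Let $p$ be a double pole with $\Re\theta_p>0$. Choose $w=-\frac12\theta_p\log z+(\text{holomorphic})$. The flow is $dz/ds=-(2/\theta_p)z(1+O(z))$. So a small punctured disk is a trap, on which $|z|$ decays exponentially in $s$. Since $\{w,z\}=1/(2z^2)+O(1/z)$ and $a_p=-\frac14$, we have $V=O(z)$. If $\Re\theta_p<0$, the same holds with $-\theta_p$ in place of $\theta_p$.

For a boundary marked point, let $\zeta$ be the leading term of $w$. It is a multiple of $z^{-k_p/2}$, and we take the branch that is positive in the given horizontal direction. The flow is $d\zeta/ds=1+O(|\zeta|^{-2/k_p})$. So the sector $|\arg(\zeta-\zeta_0)|<\pi/4$ is a trap for large $\zeta_0>0$, and on it $\Re\zeta$ grows at least at rate $\frac12$. Here $V=O(z^{k_p})=O(\zeta^{-2})$.

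These estimates are locally uniform in $\sigma$. In both cases $\int|V|\,ds$ is bounded on the forward trajectories in the trap, locally uniformly in $\sigma$. A generic trajectory of a saddle-free differential consists of a compact segment and two tails in traps. It therefore persists under small changes of $\sigma$, in the same isotopy class and with $\int|V|\,ds$ bounded.

\begin{lemma}\label{lem:traj}
Let $\sigma_0\in\cC_\tau$ be saddle-free, but not necessarily complete. Then $\Re\theta_p>0$ at every puncture of valency at least two, and every ordinary edge of $T$ is represented by a generic trajectory.
\end{lemma}

\begin{proof}
If $\theta_p=0$, then the sign change at $p$ fixes $\sigma_0$. By (S1) it fixes $\tau$, so $p$ has valency one. Thus punctures of higher valency are double poles. There is such a puncture if $\bS$ is closed, so (S2) always applies. At these punctures $\Re\theta_p\neq0$ by (S2), and $\Re\theta_p\ge0$ by (S3) and continuity.

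Choose one trajectory in each strip and each half plane. Apart from the outer parts of the half planes, the complement of these trajectories has one piece for each finite critical point. The piece is a triangle for a zero and a once-punctured monogon for a simple pole. The chosen trajectories persist for a nearby complete saddle-free differential, so they are edges of $T$ by (S1) and (S3). Any other edge of $T$ lies inside one of the monogons, and hence is not ordinary.
\end{proof}

\subsection{The uniform estimate}

\begin{theorem}\label{thm:zero}
Let $\sigma_0\in\cC_\tau\cap\Sigma_U$. There are a neighborhood $N$ of $\sigma_0$ and $\varepsilon>0$ such that, for $\sigma\in N$, $\Re t>0$, and $|t|<\varepsilon$, the point $F_\cR(\sigma/t)$ lies in $\bT_\tau$. Its coordinates satisfy
\[
X_j=e^{-Z_\sigma(\gamma_j)/t}\,(1+O(t))
\]
uniformly on $N$. Moreover, all ordinary edges are good at $\sigma/t$.
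\end{theorem}

\begin{proof}
By (S2), there are small rotations of $\sigma_0$ in both directions that are saddle-free and lie in $\cC_\tau$. The two corresponding half planes cover $\{\Re t>0\}$. So we may assume that $\sigma_0$ is saddle-free.

Choose $N$ so that the traps and the trajectories of Lemma~\ref{lem:traj} persist on it. Let $I$ bound $\int|V|\,ds$ on these trajectories and on the forward trajectories in the traps. Let $c$ be an end of a lifted ordinary edge, and let $w=w_c$ be the flat coordinate of its lifted trap. On this trap, and along each lifted trajectory ending at $c$, consider the equation
\[
h(w)=1+\frac t2\int_0^\infty\big(1-e^{-2s/t}\big)\,V(w+s)\,h(w+s)\,ds .
\]
For $\Re t>0$ the kernel is bounded by $|t||V|$. Iteration gives a unique bounded solution, holomorphic on the trap, with
\[
|h-1|\le e^{|t|I}-1,\qquad |h'|=\Big|\int_0^\infty e^{-2s/t}\,(Vh)(w+s)\,ds\Big|\le Ie^{|t|I}.
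\]
It satisfies $h''-\frac2th'=Vh$, so $e^{-w/t}h$ solves \eqref{eq:flat}.

We claim that $e^{-w/t}h\,dw^{-1/2}$ is the framing solution $y_c$ of $\sigma/t$. At a boundary marked point it decays along the horizontal direction of $\phi$. Since $\Re t>0$, this direction is interior to the Stokes sector of $t^{-2}\phi$, so the solution is subdominant. At a puncture, $h$ is single-valued and bounded on the punctured disk, and tends to $1$ along the flow. It therefore extends holomorphically with value $1$ at the pole, and the solution is a multiple of \eqref{eq:frob} with exponent $\theta_p/t$. This exponent is not a negative real number, because $\theta_p$ and $t$ both have positive real part.

Along a lifted ordinary edge with ends $c,c'$ we have $w_c+w_{c'}=\beta$, where the constant $\beta$ depends continuously on $\sigma$. The estimates on $h$ give
\[
y_c\wedge y_{c'}=\pm\frac{2i}{t}\,e^{-\beta/t}\,(1+O(t)).
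\]
So the edge is good for small $t$. By Lemma~\ref{lem:ordinary}, $F_\cR(\sigma/t)\in\bT_\tau$ and
\[
X_j=\kappa_j\,e^{-\beta_j(\sigma)/t}\,(1+O(t)),
\]
where $\kappa_j$ is a constant and $\beta_j$ is continuous on $N$. Neither depends on the reference family. Take the uniformizing family and let $t\to0$ along the real axis. Theorem~\ref{thm:voros} then shows that $\kappa_j=1$ and $\beta_j(\sigma)=Z_\sigma(\gamma_j)$ whenever $\sigma$ is complete and saddle-free. Such $\sigma$ are dense in $N$, which finishes the proof.
\end{proof}

\section{Asymptotic behavior at infinity}

In this section we fix $\sigma\in\cC_\tau\cap\Sigma_U$ and let $t\to\infty$ with $\Re t>0$. The equation $y''=(t^{-2}\varphi+R)y$ then tends to $y''=Ry$, whose singularities are regular. The difficulty is to follow the subdominant solutions through this confluence.

\subsection{Polynomial bounds}

\begin{proposition}\label{prop:poly}
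Each function $t\mapsto X_\gamma(F_\cR(\sigma/t))$ is meromorphic for $\Re t>0$. As $t\to\infty$ it equals $C\,t^a(\log t)^b(1+o(1))$ for some $C\in\C^*$, $a\in\mathbb{Q}$, and $b\in\Z$.
\end{proposition}

\begin{proof}
At a puncture of valency at least two we have $\Re\theta_p\ge0$ by (S3), so $\theta_p/t\notin\Z_{<0}$. Hence the framing lines at the ends of ordinary edges are holomorphic on the whole half plane. By Theorem~\ref{thm:zero}, these edges are good outside a discrete set of $t$. Lemma~\ref{lem:ordinary} now gives the first assertion. It also reduces the second to the same statement for the Wronskians, in any normalization.

Let $K$ be a positive common multiple of the nonzero $k_p$, and put $s=t^{-1/K}$. Let $\mathscr{A}$ be the ring of germs at $t=\infty$ of the form
\[
s^{-m}\sum_{l=0}^m(\log s)^l\,G_l(s,\,s\log^2s),
\]
where the $G_l$ are convergent power series in two variables. Such a germ has a convergent expansion $s^{-m}\sum_{j\ge0}s^jP_j(\log s)$ with polynomials $P_j$. The remainder after the $j$th term is $O(|s|^{j+1-m}|\log s|^{2j+2+m})$. So every nonzero element of $\mathscr{A}$ has an asymptotic of the required form. It suffices to normalize each $y_c$ so that its Cauchy data at a fixed point lie in $\mathscr{A}$.

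Transport along a fixed path in $S\setminus D$ is entire in $t^{-2}$, so the choice of point is irrelevant. At a puncture, \eqref{eq:frob} is holomorphic in $1/t$ near $0$. Consider an irregular pole of order $k+2$, with a coordinate $z$ defined near $|z|\le1$. Put $v=t^{-2/k}$ and $H(z)=z^{k+2}\varphi(z)$. The vector $Y=(y,zy')$ satisfies
\begin{equation}\label{eq:system}
z\frac{dY}{dz}=\begin{pmatrix}0&1\\ (v/z)^kH(z)+z^2R(z)&1\end{pmatrix}Y .
\end{equation}
In the variable $z/v$, this system is holomorphic in $v$ near $0$ and has a fixed irregular leading term. So we can normalize $y_c$ so that its value $Y_c(v)$ at $z=v$ is holomorphic near $v=0$.

Let $B$ be the transport matrix from $z=v$ to $z=1$ along a segment in the $\log z$ plane. It is a holomorphic function of $\log v$. The matrix in \eqref{eq:system} is uniformly bounded on $|v|\le|z|\le1$, so Gronwall's inequality gives $\|B\|\le e^{C|\log v|}$. Replacing $\log v$ by $\log v+2\pi i$ replaces $B$ by $M(v)^{-1}B$, where $M(v)$ is the monodromy along the unit circle.

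The matrix $M(v)$ is holomorphic in $v$ and has determinant one. Since $a_p\in\{0,-\frac14\}$, the matrix $M(0)$ is unipotent up to sign. We can therefore write $M(v)=\pm\exp(-2\pi iL(v))$, with $L$ holomorphic and traceless and $L(0)$ nilpotent. For a suitable $\delta\in\{0,\frac12\}$, the matrix
\[
B_0(v)=v^{-\delta}\exp\big(-L(v)\log v\big)\,B
\]
is single-valued. It has polynomial growth, so it is meromorphic at $v=0$.

After dividing $y_c$ by $v^\delta$, its Cauchy data at $z=1$ are $\exp(L(v)\log v)B_0(v)Y_c(v)$. Now $L^2=-\det L$ is a scalar vanishing at $v=0$, and $v$ is a positive integer power of $s$. Expanding the exponential shows that its entries lie in $\mathscr{A}$.
\end{proof}

\subsection{The exact growth}

For the uniformizing family we can compute the exponents. Define an integer $\nu(\alpha)$ for each edge $\alpha$ of $T$ by the first of the following rules that applies.
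\begin{enumerate}
\item If $\alpha$ is homotopic in $\bS\setminus\bP$, relative to its endpoints, to a path in $\partial\bS$, or if $\bS$ is a disk with at most one puncture, then $\nu(\alpha)=0$.
\item If $\bS$ is an unpunctured annulus, then $\nu(\alpha)=1$.
\item Otherwise $\nu(\alpha)$ is the number of ends of $\alpha$ on $\partial\bS$.
\end{enumerate}

\begin{proposition}\label{prop:sharp}
Take the uniformizing family. Let $\alpha_{12},\alpha_{23},\alpha_{34},\alpha_{14}$ be the sides of the quadrilateral of an arc $j$. Then the cross ratio $Y_j$ of $\sigma/t$ satisfies
\[
Y_j=C_j(\log t)^{b_j}(1+o(1)),\qquad b_j=\nu(\alpha_{12})+\nu(\alpha_{34})-\nu(\alpha_{23})-\nu(\alpha_{14}),
\]
for some $C_j\in\C^*$.
\end{proposition}

\begin{proof}
It suffices to normalize the $y_c$ so that the Wronskian of any lift of an edge $\alpha$ is asymptotic to a nonzero multiple of $(\log t)^{\nu(\alpha)}$.

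First let $\bS$ be an unpunctured disk with $k$ marked points. In an affine coordinate $x$ we have $R=0$, and $\varphi$ is a monic polynomial of degree $k-2$. After rescaling $x$ by $t^{2/k}$, the equation tends to $y''=x^{k-2}y$ with fixed leading term, so the subdominant solutions converge. Their limits are $y_0(\omega^jx)$, where $\omega=e^{2\pi i/k}$ and $y_0$ is real and decaying on the positive axis. The limiting Wronskians are $(\omega^l-\omega^j)\,y_0(0)y_0'(0)$. They are nonzero for $\omega^j\ne\omega^l$, because
\[
y_0(0)y_0'(0)=-\int_0^\infty\big((y_0')^2+x^{k-2}y_0^2\big)\,dx<0 .
\]

In all other cases, each pole has a coordinate $z$, defined near $|z|\le1$, for which $x=\log z$ is a chart of the uniformizing structure. Call a component of the preimage of one of these punctured disks in the universal cover a \emph{cusp}. On each cusp $\kappa$ choose a branch of $x$. The limiting equation $y''=Ry$ has the solutions
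\[
e_\kappa=dx^{-1/2},\qquad f_\kappa=x\,dx^{-1/2}.
\]
We compare solutions for different $t$ through their Cauchy data at a fixed point. Changing this point alters the comparison by a factor $1+O(t^{-2})$.

If $c$ lies over a puncture and belongs to the cusp $\kappa$, then \eqref{eq:frob} gives
\begin{equation}\label{eq:limitp}
y_c=e_\kappa+O(1/t).
\end{equation}
If $c$ belongs to a cusp $\kappa$ over a pole of order $k+2\ge3$, we claim that
\begin{equation}\label{eq:limitb}
y_c=f_\kappa+\Big(\frac2k\log t-\beta_c\Big)e_\kappa+O(|t|^{-\delta})
\end{equation}
for some $\delta>0$, where the constants $\beta_c$ for the different $c$ in $\kappa$ are distinct.

To prove this, let $v$ and $H$ be as in \eqref{eq:system} and put $\zeta=x-\log v$. The equation for $u\,dx^{-1/2}$ is
\[
u''=e^{-k\zeta}H(ve^\zeta)\,u .
\]
For $v=0$, one subdominant solution is the modified Bessel function $K_0\big(\frac2k\sqrt{H(0)}\,e^{-k\zeta/2}\big)$, and the others are its translates by multiples of $2\pi i/k$. Recall that $K_0(\rho)=-\log\rho+\mathrm{const}+O(\rho^2\log\rho)$ as $\rho\to0$. After scaling, these solutions therefore equal $\zeta-\beta_c+O(\zeta e^{-k\zeta})$ as $\Re\zeta\to+\infty$ with $\Im\zeta$ bounded. Consecutive $\beta_c$ differ by $2\pi i/k$.

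For small $v$, normalize $y_c$ so that its Cauchy data at $\zeta=0$ differ from those for $v=0$ by $O(v)$. On the segment from $0$ to $-\log v$, write $u=A_0+A_1\zeta$ and $u'=A_1$. The vector $(A_0,A_1)$ satisfies a linear system whose coefficients are $O((1+|\zeta|)^2e^{-k\Re\zeta})$, hence have uniformly bounded integral. They differ from the coefficients for $v=0$ by $O(|v|(1+|\zeta|)^2)$. By Gronwall's inequality,
\[
(A_0,A_1)=(-\beta_c,1)+O(|v||\log v|^3)
\]
at the endpoint, where $x=0$. This proves \eqref{eq:limitb}.

The two ends of a lift of $\alpha$ lie in the same cusp exactly when $\alpha$ is homotopic into $\partial\bS$. In that case the Wronskian tends to $\pm(\beta_c-\beta_{c'})\ne0$. Suppose now that the ends lie in different cusps $\kappa$ and $\kappa'$.

If $S\setminus D$ is hyperbolic, then $e_\kappa$ and $e_{\kappa'}$ represent different parabolic fixed points of the Fuchsian group. So $e_\kappa\wedge e_{\kappa'}\ne0$, and by \eqref{eq:limitp} and \eqref{eq:limitb} each end on the boundary contributes one factor of $\log t$.

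If $S\setminus D=\C^*$, the charts at the two cusps are related by $x'=-x+\mathrm{const}$. Up to a common factor, $e_{\kappa'}=e_\kappa$ and $f_{\kappa'}=-f_\kappa+\mathrm{const}\cdot e_\kappa$. For the annulus, the Wronskian is thus asymptotic to a nonzero multiple of $(\frac2k+\frac2{k'})\log t$. For the punctured disk it tends to a nonzero multiple of $e_\kappa\wedge f_\kappa$. In every case the exponent is $\nu(\alpha)$.
\end{proof}

\begin{remark}
Suppose $\partial\bS\neq\emptyset$ and $\bS$ is not a disk with at most one puncture. Take one simple closed curve in each boundary-parallel isotopy class. Then $\nu(\alpha)$ is the geometric intersection number of $\alpha$ with their union. None of these curves merely encircles a puncture, so one of them crosses some quadrilateral between two opposite sides. By disjointness, no strand joins the other two sides of that quadrilateral, and hence $b_j\ne0$. The logarithms are therefore really present.
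\end{remark}

\section{Holomorphic reference families}\label{sec:holo}

In this section we decide when a reference family can be holomorphic.

\subsection{Existence}

\begin{proposition}\label{prop:exist}
Every point of $\mathscr{T}$ lies in an invariant open set $U$, with nowhere dense analytic complement, over which there is a holomorphic reference family. One can take $U=\mathscr{T}$ if $g\le1$, or if $g=2$ and $\bP=\emptyset$.
\end{proposition}

\begin{proof}
If $\mathscr{T}$ is a point, use the uniformizing structure. Otherwise take $a_p=0$ at the irregular poles. Let $\Gamma$ be the image of $\MCG(\bS,\bM)$ in the mapping class group of $(S,D)$. The quotient $\mathscr{T}/\Gamma$ is a quasi-projective variety. Let $U$ be the preimage of an affine Zariski neighborhood of the image of the given point.

Choose a normal subgroup $\Gamma'\subset\Gamma$ of finite index that acts freely. Then $U/\Gamma'$ is finite over an affine variety, so it is a Stein manifold. By Cartan's Theorem~B, the affine bundle of admissible structures has a holomorphic section over it. The average of this section over $\Gamma/\Gamma'$ is a holomorphic reference family.

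For $g=0$ the variety $\mathscr{T}/\Gamma$ is itself affine. For $g=1$, take $R=-\frac14\sum_{p\in\bP}\wp(z-p)$ in a flat coordinate. For $g=2$ and $\bP=\emptyset$, apply the argument above to unpointed surfaces, whose moduli space is affine~\cite{Igu}, and pull back the result.
\end{proof}

\subsection{Colliding the poles}

Write $\Conf_m(S)$ for the space of $m$ distinct ordered points of $S$. The following lemma shows that, in genus at least two, all singularities disappear when the poles collide.

\begin{lemma}\label{lem:collide}
Let $S$ be a compact Riemann surface of genus at least two. Let $q(x;p_1,\dots,p_m)$ be a quadratic differential in $x$ that is holomorphic on $\Conf_{m+1}(S)$, and let $u\in\Conf_m(\C)$. There is a holomorphic quadratic differential $q_u$ on $S$ such that
\[
\lim_{\varepsilon\to0}q\big(\,\cdot\,;\chi(\varepsilon u_1),\dots,\chi(\varepsilon u_m)\big)=q_u
\]
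locally uniformly on $S\setminus\{\chi(0)\}$, for every germ of biholomorphism $\chi:(\C,0)\to S$.
\end{lemma}

\begin{proof}
Fix a holomorphic projective structure on $S$, and let $\mathcal{E}$ be the complex manifold of those germs $\chi$ that are projective. The group $\C^*$ acts on $\mathcal{E}$ by rescaling the argument.

We first show that a holomorphic function on $\mathcal{E}$ of negative degree under $\C^*$ vanishes. The quotient $\mathcal{E}/\C^*$ is the flat $\bP^1$-bundle of the projective structure with the developing section removed. The normal bundle of this section is the tangent bundle of $S$, which has negative degree. By Grauert's criterion~\cite{Gra}, the section contracts to a point of a compact normal surface. Holomorphic functions extend across this point, so every function of degree zero on $\mathcal{E}$ is constant. Now let $F$ have degree $-l<0$, and let $\omega\neq0$ be a holomorphic $1$-form on $S$. The product $F(\chi)\,\omega(\chi'(0))^l$ has degree zero and vanishes over the zeros of $\omega$. Hence $F=0$.

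For $\chi\in\mathcal{E}$, take the Laurent expansions
\[
q(\,\cdot\,;\chi(\varepsilon u))=\sum_{j\in\Z}\varepsilon^jq_j(\chi,u),\qquad \chi^*q_j=\sum_{l\in\Z}a_{jl}(\chi,u)\,z^{l-2}dz^2 .
\]
Each $q_j$ is a holomorphic quadratic differential on $S\setminus\{\chi(0)\}$, holomorphic in $(\chi,u)$ and of degree $j$ in $\chi$. The function $a_{jl}$ has degree $j+l$, so it vanishes for $l<-j$. Thus $q_j$ has a pole of order at most $j+2$ at $\chi(0)$. For $j\le-2$, it is a function of negative degree on $\mathcal{E}$ with values in $H^0(S,\omega_S^2)$, so it vanishes.

Suppose that $j\in\{-1,0\}$ and that all coefficients below $q_j$ vanish. Then $\varepsilon^{-j}q(\,\cdot\,;\chi(\varepsilon u))$ converges to $q_j(\chi,u)$, locally uniformly in $u$. If $\tilde\chi$ is any germ with the same $1$-jet as $\chi$, then $\tilde\chi(\varepsilon u)=\chi(\varepsilon\tilde u)$ with $\tilde u\to u$. The limit is therefore the same for $\tilde\chi$, and depends only on the $1$-jet. So for fixed $u$, the coefficient $q_j$ is a section of $\omega_S^2\boxtimes\omega_S^j$ on $S\times S$, with a pole of order at most $j+2$ along the diagonal.

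Restrict this section to $\{x\}\times S$. For $j=-1$ we get a section of the line bundle $\omega_S^{-1}(x)$ of negative degree, so $q_{-1}=0$. For $j=0$ we get a section of $\mathcal{O}(2x)$, which is constant unless $x$ is a Weierstrass point. By continuity $q_0$ does not depend on $\chi$. It is therefore holomorphic on all of $S$, and it is the required limit.
\end{proof}

\subsection{Nonexistence}

\begin{proposition}\label{prop:no}
If $g\ge3$, or if $g=2$ and $\bP\ne\emptyset$, there is no holomorphic reference family over all of $\mathscr{T}$.
\end{proposition}

\begin{proof}
By equivariance, such a family assigns a projective structure $\cR(S;p_1,\dots,p_d)$ to every pointed surface, holomorphically and independently of a marking.

Suppose that $g\ge2$ and that $p_1$ is a puncture. Fix $S$ and a nonzero holomorphic $1$-form $\omega=h(z)dz$. If $p_1$ has coordinate $z_1$, write
\[
R=-\frac1{4(z-z_1)^2}+\frac{\beta}{z-z_1}+\cdots .
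\]
Under a change of coordinate $z=z(w)$, the coefficient $\beta$ becomes $\beta z'-z''/(4z')$. It follows that
\[
q=\big(h'(z_1)+4\beta\,h(z_1)\big)\,dz_1^2
\]
is a quadratic differential in $p_1$, holomorphic on $\Conf_d(S)$. At each zero of $\omega$ other than $p_2,\dots,p_d$, the residue of $q/\omega$ is the order of that zero. If $d>1$, use Lemma~\ref{lem:collide} to let $p_2,\dots,p_d$ collide at a point where $\omega\ne0$. We obtain a holomorphic quadratic differential $q_u$ on $S$ such that the residues of $q_u/\omega$ add up to $2g-2\neq0$. This is impossible.

Now suppose that $g\ge3$. Fix $u\in\Conf_d(\C)$, and apply Lemma~\ref{lem:collide} to the difference between $\cR$ and any holomorphic projective structure on $S$. We find that
\[
\cR_0(S)=\lim_{\varepsilon\to0}\cR\big(S;\chi(\varepsilon u)\big)
\]
is a projective structure without poles that depends only on $S$. Away from $\chi(0)$ it is the mean of $\cR(S;\chi(\varepsilon u))$ over a small circle of values of $\varepsilon$, so it varies holomorphically with $S$.

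We conclude by a standard argument. The difference between $\cR_0$ and the Fuchsian structure is an invariant $(1,0)$-form $\alpha$ on the Teichm\"uller space of unpointed surfaces. By a theorem of Zograf and Takhtajan \cite{ZT} (see also \cite{McM}), $\bar\partial\alpha$ is a nonzero constant multiple of the Weil-Petersson form. For $g\ge3$ the moduli space contains a complete curve \cite[Ch.~2]{HM}. Lift this curve to a smooth finite cover of the moduli space and normalize it. On the resulting compact Riemann surface, the Weil-Petersson form has positive integral, whereas $\int\bar\partial\alpha=\int d\alpha=0$.
\end{proof}

\section{Proofs of the main results}

In this last section we deduce the theorems of the introduction.

\subsection{Surjectivity}

\begin{proposition}\label{prop:onto}
Suppose that $\mathscr{T}\setminus U$ is a nowhere dense analytic subset, possibly empty. Then every $x\in\bT_\tau$ has infinitely many preimages under $F_\cR$ in $\cC_\tau\cap\Sigma_U$.
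\end{proposition}

\begin{proof}
The projection $\Sigma\to\mathscr{T}$ is holomorphic and open, so $\cC_\tau\setminus\Sigma_U$ is a proper analytic subset of $\cC_\tau$. The points with all $Z(\gamma_j)\in2\pi i\,\mathbb{Q}_{>0}$ are dense in a totally real submanifold of maximal dimension, so one of them lies in $\Sigma_U$. After scaling it, we get $\sigma_0\in\cC_\tau\cap\Sigma_U$ with $Z(\gamma_j)=2\pi in_j$ for positive integers~$n_j$.

Write $X_j(x)=e^{-\lambda_j}$. For a large integer $N$ and $\zeta$ in the closed unit polydisk, let $\sigma_{N,\zeta}\in\cC_\tau$ be the point with
\[
Z(\gamma_j)=2\pi in_j+(\lambda_j+\zeta_j)/N .
\]
These points tend to $\sigma_0$ uniformly in $\zeta$. By Theorem~\ref{thm:zero} with $t=1/N$, the point $F_\cR(\sigma_{N,\zeta}/t)$ lies in $\bT_\tau$ and has coordinates
\[
X_j=\exp\big(-\lambda_j-\zeta_j+e_j(\zeta)\big),
\]
where the $e_j$ are continuous and uniformly $O(1/N)$. For large $N$, the map $e=(e_1,\dots,e_n)$ sends the polydisk to itself, so it has a fixed point $\zeta$ by Brouwer's theorem. Then $\sigma_{N,\zeta}/t\in\cC_\tau$ is a preimage of $x$. The central charges of these preimages tend to infinity with $N$, so there are infinitely many of them.
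\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take the uniformizing family, with $U=\mathscr{T}$. By the uniqueness in Theorem~\ref{thm:glue}, the map $F_\cR$ agrees with $\widehat F$ on $\Sigma^*$ and is its only continuous extension. Property (1) is Proposition~\ref{prop:onto}. It implies surjectivity, since the tori cover $\Xcl$. Property (2) follows from Theorem~\ref{thm:zero} by compactness.
\end{proof}

\subsection{Solving the Riemann-Hilbert problem}

Let $\sigma\in\Sigma_U$ be generic, and let $r=\mathbb{R}_{>0}\cdot e^{i\pi\vartheta}$ be a non-active ray. As in \cite[\S8.1]{All21}, the rotated stability condition $\sigma_r=\vartheta\cdot\sigma$ lies in a cell $\cC_\tau$. Using the characters of $\bT_\tau$, we define
\[
\mathcal{X}_{r,\gamma}(t)=\xi(\gamma)\cdot X_\gamma\Big(F_\cR\big(\sigma_r/(e^{-i\pi\vartheta}t)\big)\Big),\qquad t\in\mathbb{H}_r .
\]
For the uniformizing family this is the canonical solution of \cite{All21}.

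\begin{proposition}\label{prop:RH}
For any reference family, the maps $\mathcal{X}_r$ solve the full Riemann-Hilbert problem.
\end{proposition}

\begin{proof}
They are meromorphic and satisfy (RH3) by Proposition~\ref{prop:poly}. They are holomorphic for small $t$ and satisfy (RH2) by Theorem~\ref{thm:zero}.

For (RH1), note that $\mathcal{X}_{r_-}(t)$ and $\mathcal{X}_{r_+}(t)$ are obtained from one point of $\Xcl$ by using two different charts. By \cite[Theorem~1.2]{All23}, restated in \cite[\S7.5]{All21}, the transition map between these charts is $\mathbf{S}(\Delta)$ once the tori are identified with $\bT$ by means of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:RH} to the uniformizing family. Each $X_\gamma$ is a Laurent monomial in the $Y_j$, so Proposition~\ref{prop:sharp} gives the asymptotic formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
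Take $U$ and $\cR$ from Proposition~\ref{prop:exist}, and put $A=\Sigma\setminus\Sigma_U$. Part (1) follows from Theorems~\ref{thm:glue} and~\ref{thm:zero} and Propositions~\ref{prop:onto} and~\ref{prop:RH}. Part (2) follows from Propositions~\ref{prop:exist} and~\ref{prop:no}.
\end{proof}

\end{document}
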